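# Functional CLTs for all local observables of a state-dependent branching random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider critical branching random walks on $\mathbb Z^d$, $d\ge3$, with an arbitrary Lipschitz state-dependent branching rate, started from a Poisson field or in equilibrium. We determine the functional limit of the time integral of every local observable of polynomial growth. The norming is $N^{3/4}$, $\sqrt{N\log N}$ or $\sqrt N$, according to the dimension and to the first two derivatives of the equilibrium mean in the density. The limit is nondegenerate unless the observable is almost surely constant. The proof rests on a second order expansion of the semigroup, which also shows that the required derivatives exist at every density.

## 1. Introduction and main result

Particles move independently on $\mathbb Z^d$, $d\ge3$, jumping at rate one according to a symmetric, irreducible, translation invariant kernel $a$ with finite covariance matrix $Q$. A site holding $k$ particles gains one at rate $\sigma(k)/2$ and loses one at the same rate. We assume
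$$\sigma(0)=0,\qquad \sigma\not\equiv0,\qquad |\sigma(k)-\sigma(l)|\le c|k-l|. \tag{1.1}$$
Let $\xi_t$ be the configuration at time $t$ and $P_t$ the semigroup. Started from the Poisson field $\mathcal H(\vartheta)$ of intensity $\vartheta>0$, the system converges weakly to a shift invariant equilibrium $\Lambda_\vartheta$ of density $\vartheta$. Its mean branching rate $\sigma^{\rm eq}_\vartheta=\int\sigma(\xi(0))\,d\Lambda_\vartheta$ is positive and finite; see [1, 2].

In this setting Birkner and Zähle [2] studied $\int_0^{Nt}(\xi_s(0)-\vartheta)\,ds$. For linear $\sigma$ they proved a functional limit theorem from both initial laws. For general $\sigma$ they obtained it in $d=3$ from $\mathcal H(\vartheta)$, and they obtained convergence of finite-dimensional distributions in $d\ge4$. Their method uses the fact that $P_t$ acts on linear functions as the heat semigroup. It does not cover, for example, the time during which the origin is occupied.

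We treat every *local observable*, meaning a function $f$ of finitely many coordinates that grows at most polynomially. Put
$$\Phi(\vartheta)=\int f\,d\Lambda_\vartheta,\qquad A_t=\int_0^t\big(f(\xi_s)-\Phi(\vartheta)\big)\,ds,\qquad c_d=(2\pi)^{-d/2}(\det Q)^{-1/2}.$$
Let $B$ be a standard Brownian motion. Let $G$ be the centred Gaussian process with covariance
$$\tfrac43c_3\sigma^{\rm eq}_\vartheta\times\begin{cases}s^{3/2}+t^{3/2}-|t-s|^{3/2},&\xi_0\sim\Lambda_\vartheta,\\ 2s^{3/2}+2t^{3/2}-|t-s|^{3/2}-(s+t)^{3/2},&\xi_0\sim\mathcal H(\vartheta).\end{cases}$$
Thus $G$ is a fractional, respectively sub-fractional, Brownian motion of index $3/4$.

**Theorem 1.1.** *Assume (1.1). Let $f$ be a local observable, let $\vartheta>0$, and let $\xi_0$ have law $\mathcal H(\vartheta)$ or $\Lambda_\vartheta$. Then $\Phi\in C^2(0,\infty)$ if $d=3$, and $\Phi\in C^1(0,\infty)$ if $d=4$. As $N\to\infty$, the processes $(A_{Nt}/h(N))_{t\ge0}$ converge in distribution in $\mathcal C([0,\infty),\mathbb R)$ as follows.*

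| Case | $h(N)$ | Limit |
|---|---|---|
| $d=3$, $\Phi'(\vartheta)\ne0$ | $N^{3/4}$ | $\Phi'(\vartheta)\,G$ |
| $d=3$, $\Phi'(\vartheta)=0\ne\Phi''(\vartheta)$ | $\sqrt{N\log N}$ | $c_3\sigma^{\rm eq}_\vartheta\,\Phi''(\vartheta)\,B$ |
| $d=4$, $\Phi'(\vartheta)\ne0$ | $\sqrt{N\log N}$ | $(c_4\sigma^{\rm eq}_\vartheta)^{1/2}\,\Phi'(\vartheta)\,B$ |
| all other cases | $\sqrt N$ | $\varsigma B$ |

*In the last line $\varsigma^2=\lim N^{-1}\operatorname{Var}^{\Lambda_\vartheta}(A_N)$, and $\varsigma>0$ unless $f$ is $\Lambda_\vartheta$-a.s. constant.*

The choice $f=\xi(0)$ contains Theorems 1.1 and 1.2 of [2] and the cases left open in Remark 1.1 there. This linear case is only a short step of the proof (Section 4.2). The main work is the following expansion for nonlinear $f$. With $a_t(x)$ the transition probability of the walk from $0$ to $x$, put
$$m_T(\xi)=\sum_xa_T(x)(\xi(x)-\vartheta),\qquad v_T(\vartheta)=\operatorname{Var}^{\Lambda_\vartheta}(m_T).$$

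**Theorem 1.2.** *In the setting of Theorem 1.1, $\Phi$ has the stated regularity, and*
$$P_Tf=\Phi(\vartheta)+\mathcal R_T+\begin{cases}\Phi'(\vartheta)m_T+\frac12\Phi''(\vartheta)\big(m_T^2-v_T(\vartheta)\big),&d=3,\\ \Phi'(\vartheta)m_T,&d=4,\\ 0,&d\ge5,\end{cases}$$
*where $\sup_{s\ge0}\|\mathcal R_T(\xi_s)\|_p\le C_p(1+T)^{-1/2-1/200}$ for every $p<\infty$.*

We have not optimized the exponent $1/200$.

**Remark 1.1.** The second line of the table occurs for every $\sigma$ and $\vartheta$. Indeed, by (2.6) below, the observable
$$q_0(\xi)=(\xi(0)-\vartheta)^2-\xi(0)-\sigma(\xi(0))\int_0^\infty a_{2u}(0)\,du \tag{1.2}$$
has mean $(\vartheta'-\vartheta)^2$ under $\Lambda_{\vartheta'}$.

Linear occupation functionals of independently branching systems in $\mathbb R^d$ were treated in [3, 15]. For reversible conservative systems, general additive functionals and the role of the derivatives of $\Phi$ are studied in [13, 18, 17, 8] and recently in [10]. Related asymptotics of the semigroup appear in [12, 9]. Those works rely on reversibility or on explicit equilibria. Here we have neither, and we also lack the branching property, so even the differentiability of $\Phi$ has to be proved.

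We view the difference of two coupled systems as a two-type annihilating system (compare [4]) and show that it is small wherever its local averages are small. We match these averages by a change of measure, in the spirit of asymptotic coupling [11]. This gives an expansion with a small gain in the exponent. A convexity argument turns the gain into a better Lipschitz bound, so that the step can be repeated. Preservation of the relevant convexity goes back to [6] for interacting diffusions, and our proof of it uses commutation relations like those in [5].

Section 2 contains basic estimates. Theorem 1.2 is proved in Section 3 and Theorem 1.1 in Section 4.

## 2. Preliminaries

### 2.1. Random walk estimates

Let $L$ and $S_t$ be the generator and semigroup of the walk. Write $\langle\varphi,\psi\rangle=\sum_x\varphi(x)\psi(x)$ and
$$\gamma=(d-2)/4.$$
Fourier inversion gives $\sup_xa_t(x)=a_t(0)\sim c_dt^{-d/2}$ and
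$$|\partial_ta_t(0)|\le C(1+t)^{-d/2-1},\qquad \|a_t(\cdot-x)-a_t\|_{\ell^2}^2\le C|x|^2(1+t)^{-d/2-1}. \tag{2.1}$$
Define $[\varphi]^2=\int_0^\infty\|S_u\varphi\|_{\ell^2}^2\,du$. Then $\|\varphi\|_{\ell^2}\le C[\varphi]$ and $[S_v\varphi]\le C\|\varphi\|_{\ell^1}(1+v)^{-\gamma}$.

We use a variant of the stochastic domination notation of [7]. Random variables may depend on a large parameter $T$ and on further parameters, in which all bounds are uniform. Call $X$ *tempered* if there is a $D$ with $\|X\|_p=O(T^D)$ for all $p$. A random field is tempered if this holds uniformly over sites. For tempered $X$ and $Y\ge0$, write $X\prec Y$, or $X=O_\prec(Y)$, if
$$\big\|(|X|-T^\varepsilon Y)^+\big\|_p=O(T^{-D})\qquad\text{for all }\varepsilon>0\text{ and }p,D<\infty.$$
Equivalently, $\mathbb P(|X|>T^\varepsilon Y+T^{-D})=O(T^{-D})$ for all $\varepsilon$ and $D$. This relation is preserved by products, by conditional expectations, and by integrating parameters against deterministic measures of polynomial mass. It holds whenever $X/Y$ is bounded in every $L^p$.

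**Lemma 2.1.** *Let $\varphi$ be a tempered field.*

*(a) For $T^{1/2}\le u\le T$ we have $S_{u+1}|\varphi|(x)\prec S_u|\varphi|(x)$.*

*(b) For $U=T/2$ and $0<v\le U/2$ we have $\langle a_v,|S_{U-v}\varphi-S_U\varphi(0)|\rangle\prec(v/T)^{1/2}\langle a_U,|\varphi|\rangle$.*

*Proof.* (a) For $j\le2u$, the probability of $j$ steps in time $u+1$ is at most $e$ times that in time $u$. The probability of more than $2u$ steps is exponentially small.

(b) Let $X$ be the walk started at $0$. The left side is at most $\sum_ya_U(y)|\varphi(y)|\,d_y$, where $d_y$ is the $\ell^1$ distance between the law of $X_v$ and its law given $X_U=y$.

Conditioning on $X_U=y$ has relative entropy $\log(1/a_U(y))$. The first $\lfloor U/v\rfloor$ increments of length $v$ are independent before conditioning and exchangeable afterwards. Superadditivity of relative entropy and Pinsker's inequality therefore give $d_y^2\le C(v/U)\log(1/a_U(y))$.

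This handles the sites with $a_U(y)\ge T^{-D}$. The other sites have total $a_U$-mass at most $C(T^{-D}R^d+TR^{-2})$ for every $R\ge1$. For large $D$ this is an arbitrarily high negative power of $T$. ∎

### 2.2. Basic results on signed branching random walks

We will need to subtract particles, so we allow $\xi(x)\in\mathbb Z$ and put $\sigma(-k)=\sigma(k)$. The system is driven by independent Poisson processes of two kinds.

- For $x\neq y$ and $n\in\mathbb Z$, a clock of rate $a(x,y)$ adds $(\mathbf 1_{n\le\xi(x)}-\mathbf 1_{n\le0})(\delta_y-\delta_x)$ to $\xi$.
- For each $x$ and each sign, a point $(s,u)$ of a unit Poisson process on $\mathbb R_+^2$ adds $\pm\delta_x$ at time $s$ if $u\le\sigma(\xi(x))/2$.

On nonnegative configurations this is the original system.

Let $\xi$ and $\eta$ be driven by the same noise and put $\zeta=\xi-\eta$. The case $\eta\equiv0$ is allowed. Each of the $|\zeta(x)|$ signed units at $x$ jumps with kernel $a$, and opposite signs annihilate. In addition, $\zeta(x)$ changes by $+1$ and by $-1$ at equal rates, each at most $c|\zeta(x)|/2$. Hence, given the initial states,
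$$\mathbb E|\zeta_t(x)|\le S_t|\zeta_0|(x). \tag{2.2}$$
Finite systems do not explode. By (2.2), infinite systems with $\sup_x\mathbb E|\xi_0(x)|<\infty$ are obtained uniquely as their limits, as in [1].

Say that $F$ has *modulus* $\ell\in\ell^1$ if $|F(\xi)-F(\eta)|\le\langle\ell,|\xi-\eta|\rangle$. By (2.2), $P_tF$ then has modulus $S_t\ell$.

Compensating the Poisson processes gives
$$S_v\zeta_u(x)=S_{u+v}\zeta_0(x)+M(x),\qquad \langle M(x)\rangle\le C\int_0^u\frac{S_{u+v-s+1}|\zeta_s|(x)}{(1+u+v-s)^{d/2}}\,ds. \tag{2.3}$$
Here $M(x)$ is the final value of a martingale with jumps at most $C(1+v)^{-d/2}$, and we used $a_w+a*a_w\le e\,a_{w+1}$. Below, "Burkholder's inequality" includes the form $\|M\|_p\le C_p(\|\langle M\rangle\|_{p/2}^{1/2}+\|\sup|\Delta M|\|_p)$ for $p\ge2$.

**Lemma 2.2.** *There is a $c_0>0$ such that, given the initial states,*
$$\mathbb E\exp\big(c_0(1+v)^{2\gamma}S_v|\zeta_u|(x)\big)\le\exp\big((1+v)^{2\gamma}S_{u+v}|\zeta_0|(x)\big),\qquad u,v\ge0.$$

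*Proof.* For $s\le u$ put $z_s=\rho_sa_{u+v-s}(\cdot-x)$, where
$$\rho_s^{-1}=(1+v)^{-2\gamma}+\frac c2\int_0^sa_{u+v-w}(0)\,dw.$$
Then $\partial_sz+Lz+\frac c2z^2\le0$. Annihilation decreases $\Pi_s=\prod_y(1+z_s(y))^{|\zeta_s(y)|}$, so the drift of $\Pi_s$ is at most
$$\Pi_s\sum_y\frac{|\zeta_s(y)|}{1+z_s(y)}\Big(\partial_sz+Lz+\frac c2z^2\Big)(y)\le0.$$
Since $\rho_u\asymp(1+v)^{2\gamma}$ and $z_u\le C$, the claim follows for finite systems. Fatou's lemma gives the general case. ∎

In particular temperedness is preserved, and
$$S_v|\zeta_u|(x)\prec S_{u+v}|\zeta_0|(x)+(1+v)^{-2\gamma}. \tag{2.4}$$
Under $\mathcal H(\vartheta)$, and hence under $\Lambda_\vartheta$, we also get
$$\sup_{s,x}\mathbb Ee^{c_0\xi_s(x)}\le e^{\vartheta(e-1)}. \tag{2.5}$$

Put $\sigma_s=\mathbb E^{\mathcal H(\vartheta)}\sigma(\xi_s(0))$. By (2.2) this is $c$-Lipschitz in $\vartheta$. So $\sigma^{\rm eq}_\vartheta$ is Lipschitz, and $\sigma_s\to\sigma^{\rm eq}_\vartheta$ locally uniformly. From [2, Lemma 3.3] we recall
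$$\operatorname{Cov}^{\mathcal H(\vartheta)}(\xi_s(x),\xi_s(y))=\vartheta\mathbf 1_{x=y}+\int_0^sa_{2w}(x-y)\,\sigma_{s-w}\,dw. \tag{2.6}$$
Under $\Lambda_\vartheta$ the integral is replaced by $\sigma^{\rm eq}_\vartheta\int_0^\infty a_{2w}(x-y)\,dw$.

**Lemma 2.3.** *If $F$ has modulus $\ell$, then under $\mathcal H(\vartheta)$ and under $\Lambda_\vartheta$,*
$$\sup_t\|F(\xi_t)-\mathbb EF(\xi_t)\|_p\le C_p[\ell].$$
*For $F=\langle\varphi,\cdot\rangle$ with signed $\varphi\in\ell^1$, the bound holds with $[\varphi]$.*

*Proof.* First restrict the Poisson field to a finite box. The martingale $P_{t-s}F(\xi_s)$ has jumps at most $2\|\ell\|_{\ell^2}$, and its bracket is at most
$$C\int_0^t\big\langle\xi_s,(S_{t-s}\ell)^2+a*(S_{t-s}\ell)^2\big\rangle\,ds.$$
By (2.5) and Burkholder's inequality, $\|F(\xi_t)-P_tF(\xi_0)\|_p\le C_p[\ell]$.

Revealing $\xi_0$ site by site writes $P_tF(\xi_0)-\mathbb EF(\xi_t)$ as a sum of martingale differences bounded by $|S_t\ell(x)|(\xi_0(x)+\vartheta)$. Its norm is thus at most $C_p\|\ell\|_{\ell^2}$. Now let the box grow, and let $t\to\infty$ to obtain the claim for $\Lambda_\vartheta$. For linear $F$ the same proof works with $\varphi$ in place of $\ell$. ∎

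Applied to $P_uF$, the lemma gives
$$|\operatorname{Cov}(F'(\xi_s),F(\xi_{s+u}))|\le C\|F'(\xi_s)\|_2\,[S_u\ell] \tag{2.7}$$
for any square integrable $F'$.

Let $D_xF(\xi)=F(\xi+\delta_x)-F(\xi)$. Call $F$ *directionally convex* if $D_xD_yF\ge0$ for all $x,y$, including $x=y$.

**Lemma 2.4.** *If $F$ has a modulus and is directionally convex, then so is $P_tF$. In particular, $j\mapsto P_tF(\omega+j\zeta)$ is convex on $\mathbb Z$ whenever $\zeta\ge0$.*

*Proof.* By (2.2) it suffices to consider finite configurations. We commute differences with each term of the generator. Fix a site $u$ and write $k=\xi(u)$. The terms whose rates depend on $k$ commute with $D_x$ for $x\ne u$.

For the branching term $\mathcal B$ at $u$,
$$\begin{aligned}2D_u\mathcal BF(\xi)&=\sigma(k+1)[D_uF(\xi+\delta_u)-D_uF(\xi)]+\sigma(k)[D_uF(\xi-\delta_u)-D_uF(\xi)],\\ 2D_u^2\mathcal BF(\xi)&=\sigma(k+2)D_u^2F(\xi+\delta_u)-2\sigma(k+1)D_u^2F(\xi)+\sigma(k)D_u^2F(\xi-\delta_u).\end{aligned}$$

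For migration to $v$, put $e=\delta_v-\delta_u$, $\nabla^\pm F(\xi)=F(\xi\pm e)-F(\xi)$ and $\mathcal M=k^+\nabla^++k^-\nabla^-$. Then
$$D_u\mathcal MF(\xi)=\begin{cases}k\nabla^+D_uF(\xi)+D_vF(\xi)-D_uF(\xi),&k\ge0,\\(|k|-1)\nabla^-D_uF(\xi)+D_vF(\xi-e)-D_uF(\xi),&k\le-1,\end{cases}$$
$$D_u^2\mathcal MF(\xi)=\begin{cases}k\nabla^+D_u^2F(\xi)+2[D_uD_vF(\xi)-D_u^2F(\xi)],&k\ge0,\\ D_v^2F(\xi-e)-D_u^2F(\xi),&k=-1,\\(|k|-2)\nabla^-D_u^2F(\xi)+2[D_uD_vF(\xi-e)-D_u^2F(\xi)],&k\le-2.\end{cases}$$

Thus the bounded function $H_t(x,y,\xi)=D_xD_yP_tF(\xi)$ solves $\partial_tH=\widehat{\mathcal L}H+VH$. Here $\widehat{\mathcal L}$ generates a Markov chain on triples $(x,y,\xi)$, and
$$V=\tfrac12\mathbf 1_{x=y}\big[\sigma(\xi(x)+2)-2\sigma(\xi(x)+1)+\sigma(\xi(x))\big]$$
is bounded. The chain does not explode, since its rates grow linearly in $\|\xi\|_{\ell^1}$, which has bounded jumps. The Feynman–Kac formula gives $H_t\ge0$. ∎

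## 3. Expansion of the semigroup

In this section, estimates are uniform for $\vartheta$ in compact subsets of $(0,\infty)$. Call a tempered signed random configuration $\xi$ *regular at scale $T$* if
$$\langle a_{T-v},|S_v\xi-\vartheta|\rangle\prec(1+v)^{-\gamma},\qquad0\le v\le T. \tag{3.1}$$
This implies $\langle a_T,|\xi|\rangle\prec1$ and $m_T(\xi)\prec T^{-\gamma}$.

By Lemma 2.3, the system started from $\mathcal H(\vartheta)$ is regular at all times. So is a sample of $\Lambda_{\vartheta+z}$ for $|z|\le T^{-\gamma}$. Regularity is preserved by adding any tempered $\zeta$ with $\langle a_T,|\zeta|\rangle\prec T^{-\gamma}$.

Fix a finite set $W$. Let $\mathcal C$ be the class of directionally convex functions on $\mathbb Z^W$ with modulus $\mathbf 1_W$ and $|f(0)|\le1$.

**Proposition 3.1.** *Uniformly in $f\in\mathcal C$, the function $\Phi$ is locally bounded in $C^{2,\delta}$ if $d=3$ and in $C^{1,\delta}$ if $d=4$, for some $\delta>0$. For all $d\ge3$ and all regular $\xi$,*
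$$\mathcal R_T(\xi)\prec T^{-1/2-1/160}.$$

We use the scales
$$\lambda=T^{1/40},\qquad r=\lambda^{32},\qquad t=\lambda^{33},\qquad\tau=\lambda^{35}.$$

Regularity propagates in time. Indeed, if $\xi_0$ is regular at scale $T$, then by (2.4) and Burkholder's inequality the martingale in (2.3), taken for $\zeta=\xi$, satisfies
$$M(x)\prec(1+v)^{-\gamma}\big(1+S_{u+v+1}|\xi_0|(x)\big).$$
Summing against $a_{T-u-v}$ and using (3.1) and Lemma 2.1(a), we get
$$\langle a_{T-u-v},|S_v\xi_u-\vartheta|\rangle\prec(1+v)^{-\gamma},\qquad u+v\le T. \tag{3.2}$$
In particular $\xi_{T-t}$ is regular at scale $t$.

### 3.1. Annihilation of discrepancies

Let $\xi,\eta$ be tempered processes, let $\zeta=\xi-\eta$, and let $\mathbb E_0$ denote conditional expectation given $\xi_0$. We compare the microscopic and the averaged distance,
$$n(s)=\mathbb E_0\langle a_{T-s},|\zeta_s|\rangle,\qquad \bar n(s)=\mathbb E_0\langle a_{T-s-r},|S_r\zeta_s|\rangle.$$

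**Lemma 3.2.** *Suppose that the pair evolves as in Section 2.2 during $[s_0,s_0+t]\subset[0,T-t]$. If $\bar n(s)\prec\delta$ on $[s_0,s_0+t-r]$ for a deterministic $\delta$, then*
$$n(s_0+t)\prec\delta+\rho,\qquad\text{where }\rho=r^{-2\gamma}+r^{-1}.$$

*Proof.* Let $\nu_u(y)$ be the rate at time $u$ at which a unit jumps to $y$ and annihilates there. Then
$$-n'(u)=2\,\mathbb E_0\langle a_{T-u},\nu_u\rangle\ge0. \tag{3.3}$$
Fix $x$ and $s$. For $s\le u\le s+r$, put
$$\varphi_u=a_{s+r-u}(\cdot-x),\qquad U_u^\pm=\langle\varphi_u,\zeta_u^\pm\rangle,\qquad U_u=U_u^++U_u^-.$$

Regard each annihilating jump as a free jump followed by the removal of a pair. Free jumps and branching change only one factor of $U^+U^-$ at a time, and their drift cancels that of $\varphi_u$. After a jump from $y'$ to $y$, the removal lowers the product by $\varphi_u(y)(U_{u-}-\varphi_u(y'))$. At time $s+r$ the product equals $\zeta^+(x)\zeta^-(x)=0$. Therefore
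$$U_s^+U_s^-\le\mathbb E\Big[\int_s^{s+r}U_u\langle\varphi_u,\nu_u\rangle\,du\,\Big|\,\mathcal F_s\Big].$$

By (2.4), $U_u\prec U_s+(1+s+r-u)^{-2\gamma}$. Also $U_s^+\wedge U_s^-\le\rho+2U_s^+U_s^-/(U_s\vee\rho)$. With $w(v)=1+\rho^{-1}(1+v)^{-2\gamma}$, it follows that
$$U_s^+\wedge U_s^-\prec\rho+\int_0^rw(v)\,\mathbb E[S_v\nu_{s+r-v}(x)\mid\mathcal F_s]\,dv.$$
The left side equals $\frac12(S_r|\zeta_s|-|S_r\zeta_s|)(x)$. Sum against $a_{T-s-r}(x)$, apply $\mathbb E_0$ and use (3.3):
$$n(s)\prec\delta+\rho+\int_0^rw(v)\,|n'(s+r-v)|\,dv.$$

We have $\int_0^rw\le Cr\log r$. Fix $j$ and divide $[s_0,s_0+t]$ into $j$ equal intervals. For one of them, $[s',s'']$, average the last bound over $s\in[s',s''-r]$. Since $n$ decreases and $r/t=\lambda^{-1}$, this gives
$$n(s'')\prec\delta+\rho+\lambda^{-1}n(s').$$
Hence $n(s_0+t)\prec\delta+\rho+\lambda^{-j}n(s_0)$. As $j$ is arbitrary and $n(s_0)$ is tempered, the lemma follows. ∎

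If $\xi_0$ and $\eta_0$ are regular, (3.2) gives $\bar n(s)\prec r^{-\gamma}$. Thus
$$n(t)\prec r^{-\gamma}+r^{-1}. \tag{3.4}$$

*This proves Proposition 3.1 for $d\ge5$.* Take $\eta_0\sim\Lambda_\vartheta$ independent of $\xi_0$. Since $\mathbf 1_W\le Ca_1$, the function $P_{T-t}f$ has modulus $Ca_{T-t+1}$. Therefore
$$P_Tf(\xi_0)-\Phi(\vartheta)\prec n(t)\prec r^{-3/4}=T^{-3/5}.$$

### 3.2. A tilted Poisson system in dimensions three and four

Now let $\gamma\in\{1/4,1/2\}$. Put $J=[T-2\tau,T-\tau]$ and
$$\chi^{-1}=\int_Ja_{2(T-v)}(0)\,dv\asymp\tau^{-2\gamma},\qquad k_v(y)=\frac{2\chi}{\sigma_v}\,a_{T-v}(y)\mathbf 1_J(v).$$
Then $0\le k\le C/\tau$ and $\int\|k_v\|_{\ell^2}^2\,dv\le C\tau^{2\gamma}$. For $|z|\le T^{-\gamma}\lambda^\gamma$, let $\eta^z$ be the system started from $\mathcal H(\vartheta)$ in which the birth rate at $(v,y)$ is multiplied by $1+zk_v(y)$.

Let $Y$ be the integral of $k$ against the compensated birth processes of $\eta^0$. By Girsanov's theorem, the law of $\eta^z$ has density $Z^z$ with respect to that of $\eta^0$, where $Z^z$ is the stochastic exponential of $zY$.

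This density is bounded in every $L^p$. To see this, let $\widetilde Z$ be the exponential supermartingale with jump factors $(1+zk)^{2p}$. Then $(Z^z)^{2p}\le\widetilde Z\exp(C_pz^2\langle Y\rangle)$, so
$$\mathbb E(Z^z)^p\le\big(\mathbb E\exp(C_pz^2\langle Y\rangle)\big)^{1/2}\le C$$
for large $T$. The last bound follows from Jensen's inequality and (2.5), since $z^2\tau^{2\gamma}\to0$. Consequently all $\prec$ estimates for $\eta^0$ carry over to $\eta^z$. In particular $\eta^z_{T-t}$ is regular at scale $t$.

Iterating $Z^z=1+z\int Z^z_-\,dY$ three times and applying the inequalities of Burkholder and Hölder, we obtain
$$Z^z=1+zI_1+z^2I_2+z^3I_3(z),\qquad\mathbb EI_j=0,\qquad\|I_j\|_2\le C\tau^{j\gamma}, \tag{3.5}$$
where $I_1$ and $I_2$ do not depend on $z$.

**Lemma 3.3.** *Let $\xi_0$ be regular at scale $T$. Put $m=m_T(\xi_0)$ and $z=m\mathbf 1\{|m|\le T^{-\gamma}\lambda^\gamma\}$. Drive $\xi$ and $\eta=\eta^z$ by the same noise, with $\eta_0$ independent of $\xi_0$. Then*
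$$\mathbb E_0\langle a_t,|\xi_{T-t}-\eta_{T-t}|\rangle\prec T^{-\gamma}\lambda^{-2}.$$

*Proof.* Note that $z\prec T^{-\gamma}$, and that $z=m$ outside an event of probability $O(T^{-D})$ for every $D$.

We have $n(0)\prec1$, and $n(t)\prec r^{-\gamma}$ by (3.4). The function $n$ decreases off $J$. On $J$ the tilt adds at most $|z|k_v(y)\sigma(\eta_v(y))/2\prec T^{-\gamma}/\tau$ to the jump rate of $\zeta(y)$ and to the drift of $|\zeta(y)|$. Hence
$$n\prec1\ \text{ on }[0,t],\qquad n\prec r^{-\gamma}\ \text{ on }[t,T-t]. \tag{3.6}$$

We apply Lemma 3.2 on $[T-2t,T-t]$, which lies after $J$. Since $\rho\le2T^{-\gamma}\lambda^{-2}$, it suffices to show that $\bar n(s)\prec T^{-\gamma}\lambda^{-2}$ for $s\in[T-2t,T-t-r]$. With $u=s+r$, we have
$$S_r\zeta_s=(S_u\xi_0-\vartheta-z)-(S_u\eta_0-\vartheta)+z(1-p)-z\Delta+M,$$
where $M$ is the martingale term and
$$p(x)=\chi\int_Ja_{T+u-2v}(x)\,dv,$$
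$$\Delta(x)=\chi\int_J\sum_ya_{u-v}(x-y)\,a_{T-v}(y)\,\frac{\sigma(\eta_v(y))-\sigma_v}{\sigma_v}\,dv.$$
We bound $\mathbb E_0\langle a_{T-u},|\cdot|\rangle$ for each of the five terms.

1. Lemma 2.1(b) with $\varphi=S_{T/2}\xi_0-\vartheta$ bounds the first by $O_\prec(T^{-\gamma}\lambda^{-7/2})$.

2. The Poisson variance bounds the second by $CT^{-d/4}=CT^{-\gamma}\lambda^{-20}$.

3. By the choice of $\chi$, we have $\langle a_{T-u},p\rangle=1$. By (2.1), $p(x)\le p(0)\le1+Ct/\tau$. Hence $\langle a_{T-u},|1-p|\rangle\le C\lambda^{-2}$.

4. The inner sum in $\Delta(x)$ has modulus $C\tau^{-d/2}a_{T-v}$ and is centred under the untilted law. Lemma 2.3 and the bound on $\|Z^z\|_2$ give $\mathbb E_0|\Delta(x)|\le C\tau^{-\gamma}\le C\lambda^{-2}$.

5. Use the bracket bound in (2.3), with the extra jump rate added on $J$. Lemma 2.1(a) and (3.6) give
$$\mathbb E_0\langle a_{T-u},M^2\rangle\prec tT^{-d/2}+r^{-3\gamma}=T^{-2\gamma}(\lambda^{-7}+\lambda^{-16\gamma})\le2T^{-2\gamma}\lambda^{-4}.$$

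Each term thus contributes $O_\prec(T^{-\gamma}\lambda^{-2})$. ∎

### 3.3. Iteration

We now prove Proposition 3.1 for $d=3,4$. For $0\le\beta\le1/4$, let $(\mathrm H_\beta)$ be the following statement. There is a bounded constant $b$ such that $R_T=P_Tf-\Phi(\vartheta)-bm_T$ satisfies
$$\sup_s\operatorname{Var}^{\mathcal H(\vartheta)}\big(R_T(\xi_s)\big)^{1/2}\prec T^{-\gamma-\beta} \tag{3.7}$$
and, for all $\xi,\eta$ regular at scale $T$,
$$R_T(\xi)-R_T(\eta)\prec T^{-\beta}\big(\langle a_T,|\xi-\eta|\rangle+T^{-1}\big). \tag{3.8}$$
By (2.2) and Lemmas 2.1(a) and 2.3, $(\mathrm H_0)$ holds with $b=0$. Assume $(\mathrm H_\beta)$ and put $\beta'=\beta+1/160$.

*Step 1: approximation by a polynomial.* Use the coupling of Lemma 3.3. Since $\mathbb E_0m_t(\xi_{T-t})=m$, (3.8) at scale $t$ gives
$$R_T(\xi_0)=\mathbb E_0R_t(\xi_{T-t})=\mathbb E_0R_t(\eta^z_{T-t})+O_\prec(t^{-\beta}T^{-\gamma}\lambda^{-2}).$$
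By (3.5) and (3.7), the last expectation is a deterministic quadratic polynomial in $z$, up to an error
$$O_\prec(t^{-\gamma-\beta}T^{-3\gamma}\tau^{3\gamma})=O_\prec(t^{-\beta}T^{-\gamma}\lambda^{-8\gamma}).$$
Now $8\gamma\ge2$, and $t^{-\beta}\lambda^{-2}=T^{-\beta}\lambda^{7\beta-2}\le T^{-\beta'}$ because $\beta\le1/4$. So there are deterministic $b_j=b_j(T)$ such that every regular $\xi$ satisfies
$$P_Tf(\xi)=b_0+b_1m_T(\xi)+b_2\big(m_T(\xi)^2-v_T(\vartheta)\big)+O_\prec(T^{-\gamma-\beta'}). \tag{3.9}$$
Moreover $b_2\prec t^{-\gamma-\beta}\tau^{2\gamma}$.

*Step 2: identification of the coefficients.* Integrate (3.9) against $\Lambda_{\vartheta+z}$, where $|z|\le T^{-\gamma}$. By (2.6) and the Lipschitz continuity of $\sigma^{\rm eq}$,
$$|v_T(\vartheta+z)-v_T(\vartheta)|\le CT^{-3\gamma}.$$
Since $b_2T^{-3\gamma}\prec T^{-\gamma-\beta'}$, we obtain
$$\sup_{|z|\le T^{-\gamma}}|\Phi(\vartheta+z)-b_0-b_1z-b_2z^2|\prec T^{-\gamma-\beta'}. \tag{3.10}$$
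Comparing the polynomials at two scales gives $b_j(T)-b_j(T')\prec T^{(j-1)\gamma-\beta'}$ for $T\le T'\le2T$.

We sum these bounds over dyadic scales, as in Campanato's characterization of Hölder spaces. Since (3.10) is locally uniform in $\vartheta$, it follows that $\Phi$ is locally bounded in some $C^{1,\delta}$, and in some $C^{2,\delta}$ if $\beta'>\gamma$. It also follows that
$$b_0-\Phi(\vartheta)\prec T^{-\gamma-\beta'},\qquad b_1-\Phi'(\vartheta)\prec T^{-\beta'}.$$
Finally, $b_2\prec T^{\gamma-\beta'}$ if $\beta'\le\gamma$, and $b_2-\frac12\Phi''(\vartheta)\prec T^{\gamma-\beta'}$ if $\beta'>\gamma$.

Inserting these bounds in (3.9) proves the proposition for $d=4$, with $\beta=0$. It proves it for $d=3$ once $(\mathrm H_{1/4})$ is known. For $\beta'\le\gamma$ and the new choice $b=\Phi'(\vartheta)$, it yields
$$R_T(\xi)\prec T^{-\gamma-\beta'}\qquad\text{for all regular }\xi. \tag{3.11}$$

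*Step 3: improvement of the Lipschitz bound.* Let $d=3$ and $\beta'\le1/4$. We deduce $(\mathrm H_{\beta'})$ from (3.11). The bound (3.7) is immediate. So is (3.8) on the event that $\delta=\langle a_T,|\xi-\eta|\rangle$ exceeds $T^{-\gamma}$. Replacing $\eta$ by $\xi$ on that event, we may assume $\delta\le T^{-\gamma}$. Put
$$\omega=\xi\wedge\eta,\qquad\zeta=\xi-\omega\ge0,\qquad K=\lfloor T^{-\gamma}/(\delta\vee T^{-1})\rfloor\ge1.$$
Since $K\delta\le T^{-\gamma}$, the signed configurations $\omega$ and $\omega\pm K\zeta$ are regular. By Lemma 2.4,
$$\frac{R_T(\omega)-R_T(\omega-K\zeta)}K\le R_T(\xi)-R_T(\omega)\le\frac{R_T(\omega+K\zeta)-R_T(\omega)}K.$$
By (3.11), both outer terms are $O_\prec(T^{-\beta'}(\delta+T^{-1}))$. The same argument applies with $\eta$ in place of $\xi$, which proves (3.8) for $\beta'$.

Forty repetitions lead from $(\mathrm H_0)$ to $(\mathrm H_{1/4})$. This completes the proof of Proposition 3.1. ∎

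### 3.4. Proof of Theorem 1.2

Let $f$ depend on the sites in $W$, and put $\Sigma=\sum_{x\in W}\xi(x)$. Write $f=\sum_{j\ge0}f_j$ with $f_j=f\mathbf 1_{\Sigma=j}$, and extend each $f_j$ by zero to $\mathbb Z^W$. The function
$$g_j=4\|f_j\|_\infty\sum_{i=j-1}^{j+1}(\Sigma-i)^+$$
is directionally convex. So is $f_j+g_j$, because $D_xD_yf_j$ vanishes unless $j-2\le\Sigma\le j$. Thus Proposition 3.1 applies to $f_j=(f_j+g_j)-g_j$, with constants growing polynomially in $j$.

On the other hand, by (2.5) each $L^p$ norm of $f_j(\xi_s)$ decays exponentially in $j$, uniformly in $s$ and locally uniformly in $\vartheta$. In particular, the equilibrium means $\Phi_j$ do. Interpolating with the Hölder bounds shows that their local $C^2$ norms ($d=3$) and $C^1$ norms ($d=4$) also decay exponentially. Hence $\Phi=\sum_j\Phi_j$ has the stated regularity.

For some $k$ and $c'>0$, and for every $\varepsilon>0$, we conclude that
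$$\|\mathcal R_T(\xi_s)\|_p\le C\sum_j\min\big\{(1+j)^k(1+T)^{-1/2-1/160+\varepsilon},\,e^{-c'j}\big\}.$$
Splitting the sum at a multiple of $\log(2+T)$ finishes the proof. ∎

## 4. Proof of Theorem 1.1

From now on $\xi_0$ has law $\mathcal H(\vartheta)$ or $\Lambda_\vartheta$, and $t$ is again a free time variable. Call a function $g$ *fast* if there are $K<\infty$ and $\alpha\in(0,1/2)$ such that, under both laws,
$$\sup_s\|P_ug(\xi_s)\|_4\le K(1+u)^{-1/2-\alpha},\qquad u\ge0.$$
Theorem 1.2 reduces the problem to fast functions, one linear function and one quadratic function. We treat these in turn.

### 4.1. Fast functions

The dyadic martingale approximation used here follows [14, 16].

**Lemma 4.1.** *If $g$ is fast, then $\|\int_s^{s+u}g(\xi_v)\,dv\|_4\le C_\alpha K\sqrt u$ for all $s,u\ge0$.*

*Proof.* The case $u\le1$ is immediate. For $b'<b$ and $V=\int_{b'}^bP_vg\,dv$, the process
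$$V(\xi_t)-V(\xi_0)+\int_0^t(P_{b'}g-P_bg)(\xi_v)\,dv \tag{4.1}$$
is a martingale. Take $(b',b)=(0,1)$ or $(2^{j-1},2^j)$, with $b\le u$. Both $V(\xi_s)$ and the increments of (4.1) over times at most $b$ have $L^4$ norm at most $CKb^{1/2-\alpha}$. By Burkholder's inequality, $P_{b'}g-P_bg$ therefore contributes at most $CKb^{-\alpha}\sqrt u$ to the integral.

These bounds are summable over dyadic $b$. The remaining function $P_bg$, with $u/2<b\le u$, contributes at most $CKu^{1/2-\alpha}$. ∎

**Lemma 4.2.** *If $g$ is a fast local observable, then $N^{-1/2}\int_0^{N\cdot}g(\xi_s)\,ds\Rightarrow\varsigma B$, where $\varsigma^2$ is the limiting variance in equilibrium. If $\varsigma=0$, then $g=0$ $\Lambda_\vartheta$-a.s.*

*Proof.* Tightness follows from Lemma 4.1 and Kolmogorov's criterion.

Let $M^b$ be the martingale (4.1) with $b'=0$, and write $V_b$ for the corresponding $V$. The unit increments of $M^b$ are bounded in $L^4$. Their conditional variances are $w(\xi_n)$, where $w(\xi)=\mathbb E^\xi(M_1^b)^2$.

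If $g$ is bounded, then $w$ is bounded and has a modulus by (2.2). In that case (2.7) and convergence to equilibrium give
$$\frac1N\sum_{n<N}w(\xi_n)\to\varsigma_b^2:=\int w\,d\Lambda_\vartheta\qquad\text{in }L^1.$$
Truncation and (2.5) extend this to general $g$. By the martingale central limit theorem, the finite-dimensional distributions of $N^{-1/2}\int_0^{N\cdot}(g-P_bg)(\xi_s)\,ds$ converge to those of $\varsigma_bB$.

The function $P_bg$ is fast with exponent $\alpha/2$ and constant $Kb^{-\alpha/2}$. By Lemma 4.1, $\varsigma_b$ converges to a limit $\varsigma$ as $b\to\infty$, and the first assertion follows.

Now suppose that $\varsigma=0$, and work in equilibrium. Then $M_1^b\to0$ and $P_bg\to0$ in $L^2$, so
$$\int_0^1g(\xi_s)\,ds=\lim_{b\to\infty}\big(V_b(\xi_0)-V_b(\xi_1)\big)\qquad\text{in }L^2.$$
The integral is thus almost surely a function of $(\xi_0,\xi_1)$. By Mecke's formula, the same identity holds after inserting one point into the driving noise, for almost every time and mark of that point.

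Let $\xi_0\to\xi_0+e$ be a transition of positive rate. Run the systems from $\xi_0$ and $\xi_0+e$ with the same noise. Up to some random time $s_0\in(0,1)$, neither system changes on the support of $e$ or at the sites on which $g$ depends. Until then they differ exactly by $e$.

Insert at a time $s<s_0$ a point that triggers $e$. The resulting path follows the first system before $s$ and the second one afterwards. Its endpoints do not depend on $s$, whereas the integral is affine in $s$ with slope $g(\xi_0)-g(\xi_0+e)$. This slope must vanish almost surely.

It follows that the stationary process $g(\xi_s)$ never jumps, so $\int_0^Ng(\xi_s)\,ds=Ng(\xi_0)$. Lemma 4.1 now forces $g(\xi_0)=0$. ∎

### 4.2. The linear term

Put $h_3(N)=N^{3/4}$ and $h_4(N)=\sqrt{N\log N}$, and recall that $m_0(\xi)=\xi(0)-\vartheta$.

**Lemma 4.3.** *The processes $h_d(N)^{-1}\int_0^{N\cdot}m_0(\xi_s)\,ds$ converge in distribution to $G$ if $d=3$, and to $(c_4\sigma_\vartheta^{\rm eq})^{1/2}B$ if $d=4$.*

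*Proof.* The covariances converge to those of the stated limits, under both initial laws, by [2, Proposition 3.4]. To prove Gaussianity we use the martingale decomposition of [2, Section 3.2], started in the remote past in the equilibrium case.

Let $\psi$ be a step function with compact support in $[0,\infty)$, and put $\varphi_u=\int_u^\infty\psi(s/N)a_{s-u}\,ds$. Then
$$\|\varphi_u\|_{\ell^\infty}\le C,\qquad\|\varphi_u\|_{\ell^2}^2\le C\sqrt N,\qquad\int_{-\infty}^\infty\|\varphi_u\|_{\ell^2}^2\,du\le Ch_d(N)^2. \tag{4.2}$$
Take $u_0=0$ in the Poisson case. In equilibrium, extend the process to negative times and take $u_0=-N^2$. Separating migration and branching, we have
$$\int\psi(s/N)m_0(\xi_s)\,ds=\langle\varphi_{u_0},\xi_{u_0}-\vartheta\rangle+M^{\rm mig}+M^{\rm br}.$$

The first term has $L^2$ norm $O(N^{1/4})$ in the Poisson case and $O(N^{1-2\gamma})$ in equilibrium. Since $\partial_u\varphi_u=-L\varphi_u-\psi(u/N)\delta_0$,
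$$\operatorname{Var}M^{\rm mig}=2\vartheta\int_{u_0}^\infty\langle\varphi_u,-L\varphi_u\rangle\,du\le2\vartheta\int|\psi(u/N)\varphi_u(0)|\,du\le CN.$$
Both terms are therefore negligible.

The martingale $M^{\rm br}$ has bounded jumps and bracket $\int_{u_0}^\infty\langle\varphi_u^2,\sigma(\xi_u)\rangle\,du$. By (2.7) and (4.2), the variance of this bracket is at most
$$C\iint\|\varphi_u\|_{\ell^2}^2\|\varphi_v\|_{\ell^2}^2(1+|u-v|)^{-\gamma}\,du\,dv=o(h_d(N)^4).$$
The martingale central limit theorem gives convergence of the finite-dimensional distributions.

For tightness, replace $\psi(\cdot/N)$ by $\mathbf 1_{[s,s+u]}$, and let $u_0\to-\infty$ in equilibrium. Burkholder's inequality, (2.5) and (4.2) give
$$\Big\|\int_s^{s+u}m_0(\xi_v)\,dv\Big\|_4\le Ch_d(u),\qquad u\ge2.$$
For $u\le2$ the norm is at most $Cu$. Kolmogorov's criterion applies. ∎

### 4.3. The quadratic term

**Lemma 4.4.** *Let $d=3$ and let $q_0$ be as in (1.2). Then*
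$$(N\log N)^{-1/2}\int_0^{N\cdot}q_0(\xi_s)\,ds\Rightarrow2c_3\sigma^{\rm eq}_\vartheta B.$$

*Proof. Step 1: replacement of $q_0$.* The generator $\mathcal L$ of the system satisfies $\mathcal Lm_u^2=\partial_um_u^2+\Gamma_u$, where
$$\Gamma_u(\xi)=\sum_x\sigma(\xi(x))a_u(x)^2+\sum_{x,y}\xi(x)a(x,y)(a_u(y)-a_u(x))^2.$$
Define
$$q=m_0^2-\int_0^\infty\Gamma_u\,du=m_0^2-\langle\kappa_1,\sigma(\xi)\rangle-\langle\kappa_2,\xi\rangle.$$
Here $0\le\kappa_i\le\kappa:=C\int_0^\infty(1+u)^{-3/2}a_{u+1}\,du$. The total masses of $\kappa_1$ and $\kappa_2$ are $\int_0^\infty a_{2u}(0)\,du$ and $1$, so $q_0$ arises from $q$ by replacing each $\xi(x)$ with $\xi(0)$.

By (2.1) and Lemma 2.3,
$$\|S_T\xi_s(x)-S_T\xi_s(0)\|_p\le CT^{-1/4}\big(1\wedge|x|/\sqrt T\big).$$
The sum of the right side against $\kappa$ is $O(T^{-3/4}\log T)$. Applying Theorem 1.2 to $\sigma(\xi(0))$ and its translates, we see that $q-q_0$ is fast. By Lemma 4.1 it suffices to treat $q$.

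*Step 2: martingale decomposition.* Put $F=\int_0^Nm_u^2\,du$. Then
$$\mathcal LF=-q+m_N^2-\int_N^\infty\Gamma_u\,du.$$
Since $\|m_u(\xi_s)\|_p\le C(1+u)^{-1/4}$, we have $\|F(\xi_s)\|_p\le C\sqrt N$ and $\|(\mathcal LF+q)(\xi_s)\|_p\le C/\sqrt N$. Up to an error $O(\sqrt N)$ in $L^4$, the integral $\int_0^{Nt}q(\xi_s)\,ds$ thus equals the Dynkin martingale of $F$.

A jump $\xi\to\xi+e$ changes $F$ by
$$2\langle\Psi,e\rangle+\int_0^N\langle a_u,e\rangle^2\,du,\qquad\text{where }\Psi=\int_0^Nm_ua_u\,du.$$
The second term contributes $O(1)$ to the bracket per unit time, in every $L^p$, because $\kappa\in\ell^2$. So does the first term for migration jumps, by Minkowski's inequality and
$$\int_0^\infty(1+u)^{-1/4}\langle a_u,-La_u\rangle^{1/2}\,du<\infty.$$
For all terms, the expected sum of fourth powers of jumps is $O(1)$ per unit time, because $\int_0^\infty(1+u)^{-1/4}\|a_u\|_{\ell^4}\,du<\infty$.

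Up to a further error $O(\sqrt N)$ in $L^4$, we are left with a martingale $M$ whose bracket grows at rate
$$4\int_0^N\!\!\int_0^Nm_u(\xi_s)\,m_v(\xi_s)\,\langle a_ua_v,\sigma(\xi_s)\rangle\,du\,dv. \tag{4.3}$$
The integrand has $L^p$ norm at most
$$C(1+u)^{-1/4}(1+v)^{-1/4}(1+u+v)^{-3/2}, \tag{4.4}$$
so (4.3) is $O(\log N)$ in $L^p$. The same decomposition on $[s,s+u]$, with $u$ in place of $N$, gives
$$\Big\|\int_s^{s+u}q(\xi_v)\,dv\Big\|_4\le C\sqrt{u\log(2+u)}.$$
This proves tightness.

*Step 3: convergence of the bracket.* By (4.4), restricting (4.3) to $u,v\in[\log N,N/\log N]$ costs only $O(\log\log N)$. The following three estimates are uniform in this range.

First, by Lemma 2.3, $\langle a_ua_v,\sigma(\xi_s)\rangle/a_{u+v}(0)\to\sigma^{\rm eq}_\vartheta$ in $L^2$ as $N,s\to\infty$.

Second, $u^{1/4}m_u$ and $v^{1/4}m_v$ are bounded in every $L^p$. If both are truncated at level $K$, their product has modulus $K(u^{1/4}a_u+v^{1/4}a_v)$. By (2.7), the average of this product over the times $[0,Nt]$ has variance at most $C_{K,t}((u\vee v)/N)^{1/4}\to0$. Removing the truncation, we see that the time average of $m_um_v$ differs from its mean by $o((uv)^{-1/4})$ in $L^1$.

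Third, for $s\ge\varepsilon N$, formula (2.6) gives
$$\mathbb E[m_u(\xi_s)m_v(\xi_s)]\sim c_3\sigma^{\rm eq}_\vartheta(u+v)^{-1/2}.$$

Combining these estimates, we obtain in $L^1$
$$\frac{\langle M\rangle_{Nt}}{N\log N}=\frac{4(c_3\sigma^{\rm eq}_\vartheta)^2\,t}{\log N}\iint_{[\log N,\,N/\log N]^2}\frac{du\,dv}{(u+v)^2}+o(1)\longrightarrow4(c_3\sigma^{\rm eq}_\vartheta)^2\,t.$$
The bound on fourth powers of jumps gives Lyapunov's condition, and the martingale central limit theorem completes the proof. ∎

### 4.4. Conclusion

Put
$$g=f-\Phi(\vartheta)-\begin{cases}\Phi'(\vartheta)m_0+\frac12\Phi''(\vartheta)q_0,&d=3,\\ \Phi'(\vartheta)m_0,&d=4,\\0,&d\ge5.\end{cases}$$
This is a local observable. Its equilibrium mean vanishes at $\vartheta$, together with every derivative that appears in Theorem 1.2. Hence $g$ is fast.

In the last line of the table we have $g=f-\Phi(\vartheta)$, and Lemma 4.2 applies. In the other three lines $h(N)/\sqrt N\to\infty$, so by Lemma 4.2 the contribution of $g$ tends to zero in probability, locally uniformly in time. Lemma 4.4 gives the second line and shows that $q_0$ is negligible in the first. Lemma 4.3 gives the first and third lines. ∎

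## References

[1] Birkner, M. (2003). *Particle systems with locally dependent branching: long-time behaviour, genealogy and critical parameters.* Dissertation, Universität Frankfurt.

[2] Birkner, M. and Zähle, I. (2007). A functional CLT for the occupation time of a state-dependent branching random walk. *Ann. Probab.* **35** 2063–2090.

[3] Bojdecki, T., Gorostiza, L. G. and Talarczyk, A. (2006). Limit theorems for occupation time fluctuations of branching systems I, II. *Stochastic Process. Appl.* **116**.

[4] Bramson, M. and Lebowitz, J. L. (1991). Asymptotic behavior of densities for two-particle annihilating random walks. *J. Statist. Phys.* **62**.

[5] Chafaï, D. and Joulin, A. (2013). Intertwining and commutation relations for birth–death processes. *Bernoulli* **19**.

[6] Cox, J. T., Fleischmann, K. and Greven, A. (1996). Comparison of interacting diffusions and an application to their ergodic theory. *Probab. Theory Related Fields* **105**.

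[7] Erdős, L., Knowles, A. and Yau, H.-T. (2013). Averaging fluctuations in resolvents of random band matrices. *Ann. Henri Poincaré* **14**.

[8] Gonçalves, P. and Jara, M. (2013). Scaling limits of additive functionals of interacting particle systems. *Comm. Pure Appl. Math.* **66**.

[9] Gu, C. and Yang, L. (2025). Relaxation to equilibrium of conservative dynamics II: non-gradient exclusion processes. arXiv:2509.20797.

[10] Gu, C., Yang, L. and Zhao, L. (2026). Scaling limit of additive functionals for reversible non-gradient exclusion process: critical cases. arXiv:2606.13442.

[11] Hairer, M. (2002). Exponential mixing properties of stochastic PDEs through asymptotic coupling. *Probab. Theory Related Fields* **124**.

[12] Janvresse, E., Landim, C., Quastel, J. and Yau, H.-T. (1999). Relaxation to equilibrium of conservative dynamics I: zero-range processes. *Ann. Probab.* **27**.

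[13] Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* **104**.

[14] Maxwell, M. and Woodroofe, M. (2000). Central limit theorems for additive functionals of Markov chains. *Ann. Probab.* **28**.

[15] Miłoś, P. Occupation time fluctuations of Poisson and equilibrium finite variance branching systems. arXiv:math/0512414. For critical and large dimensions, see arXiv:0707.0316.

[16] Peligrad, M. and Utev, S. (2005). A new maximal inequality and invariance principle for stationary sequences. *Ann. Probab.* **33**.

[17] Quastel, J., Jankowski, H. and Sheriff, J. (2002). Central limit theorem for zero-range processes. *Methods Appl. Anal.* **9**.

[18] Sethuraman, S. and Xu, L. (1996). A central limit theorem for reversible exclusion and zero-range particle systems. *Ann. Probab.* **24**.
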